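\documentclass[reprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Dominant transport barriers and Ohm's law in the biquadratic nontwist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nontwist maps with several shearless curves retain several effective transport barriers after these curves break. Simulations of the biquadratic nontwist map suggest that either the central or the external barriers control the transport. In this work we treat the problem analytically, measuring each barrier by the area that it transmits per iteration. For well separated barriers, we prove that the one at the flattest extremum of the twist function can dominate all the others by an arbitrarily large factor while transport remains global. In the biquadratic map this is the central barrier, and we reduce external dominance to a condition on the breakup diagram of the standard nontwist map. We also prove a third scenario, in which no barrier is restrictive and yet the total flux tends to zero. It follows from an Ohm's law for the chaotic sea that holds with no limit on the number of iterations.
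\end{abstract}

\maketitle

\section{Introduction}

The confinement of a plasma and the mixing of a zonal flow often depend on a few structures that chaotic orbits find hard to cross. In area-preserving maps, these are invariant curves, which stop transport completely, and their remnants, which let a small area through at each iteration \cite{mmp,meiss2015}.

When the frequency profile has an extremum, the map is nontwist and the extremum carries a robust shearless curve. The Standard Nontwist Map (SNM) describes one such extremum \cite{dgm}. Its breakup diagram has been computed \cite{shinohara}, and an effective barrier is observed after the breakup \cite{szezech}. On the rigorous side, Capi\'nski \emph{et al.}\ gave a criterion for unbounded diffusion in the SNM and verified it by computer at many parameter values \cite{capinski}. This criterion shows that orbits cross, but does not say how many.

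Profiles with several extrema produce several barriers. The Biquadratic Nontwist Map (BNM) has a central shearless curve and a symmetric pair of external ones, and the two kinds can break independently \cite{grime2023}. Grime, Viana, Elskens and Caldas \cite{source} computed transmissivities and escape times for this map. They found configurations controlled by the central barrier, and others controlled by the external barriers, with orbits trapped between them. To our knowledge, these findings have remained numerical. They leave open how strong the dominance can be, what selects the dominant barrier, and whether some barrier must dominate.

In this work we address these questions for polynomial profiles with well separated extrema. We prove that the flattest extremum can dominate by an arbitrary factor (Theorem~\ref{th_flat}). This establishes central dominance in the BNM, and external dominance in another map with three shearless curves. For the BNM itself, we reduce external dominance to a property of the SNM (Theorem~\ref{th_ext}), which is supported numerically but is not proved here. Finally, we prove a third scenario, in which the chaotic seas between the barriers control the transport (Theorem~\ref{th_bulk}). It rests on an Ohm's law with an explicit constant and error term (Theorem~\ref{th_ohm}).

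The paper is arranged as follows. Section~\ref{sec_map} introduces the maps and the transmitted flux. Section~\ref{sec_frame} develops the tools, Section~\ref{sec_scen} applies them to the three scenarios, and Section~\ref{sec_concl} concludes.

\section{Multiple shearless curve systems}
\label{sec_map}

Consider the area-preserving map $F$ of the cylinder $\mathbb{S}^1\times\mathbb{R}$ given by
\begin{subequations}\label{eq_map}
\begin{align}
u_{n+1}&=u_n-\sin(2\pi x_n),\\
x_{n+1}&=x_n+\Omega(u_{n+1})\pmod 1 .
\end{align}
\end{subequations}
The SNM has $\Omega=\theta-Ku^2$, with phase $\theta\in\mathbb{S}^1$ and curvature $K>0$. In its usual parameters, $\theta=a$ and $K=ab^2$.

To allow several extrema, we take
\begin{equation}\label{eq_profile}
\Omega(u)=\theta+\kappa\lambda^2P(u/\lambda),\qquad \kappa,\lambda>0,
\end{equation}
where $P$ is a polynomial whose real critical points $v_j$ are nondegenerate. The extrema lie at $u_j=\lambda v_j$, so $\lambda$ sets their separation. There is a constant $p>0$, depending only on $P$, such that
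\begin{equation}\label{eq_twist}
|\Omega'(u)|\ge p\kappa\min_j|u-u_j| .
\end{equation}
To each extremum we assign a phase and a curvature,
\begin{equation}\label{eq_local}
\theta_j=-\operatorname{sgn}[P''(v_j)]\,\Omega(u_j),\qquad K_j=\tfrac12\kappa|P''(v_j)| .
\end{equation}

\subsection{The Biquadratic Nontwist Map}

The BNM has twist function $a(1-y^2)(1-\epsilon y^2)$ and kick $-b\sin(2\pi x)$, with $0<a<1$ and $b,\epsilon>0$ \cite{grime2023}. Its external extrema are at $\pm y_*$, where $y_*^2=(1+\epsilon)/(2\epsilon)$. Setting $y=bu$ gives Eqs.~\eqref{eq_map} and \eqref{eq_profile} with $P=-v^2+v^4/2$, $p=3/2$, $\theta=a$ and
\begin{equation}
\kappa=K=a(1+\epsilon)b^2,\qquad \lambda=\frac{y_*}{b}=(1+\epsilon)\sqrt{\frac{a}{2\epsilon K}} .
\end{equation}
At fixed $a$ and $K$, the barriers therefore separate like $\epsilon^{-1/2}$ as $\epsilon\to0$. The phases and curvatures are $(a,K)$ at the center and
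\begin{equation}\label{eq_thetae}
(\theta_e,2K),\qquad \theta_e=\frac{a(1-\epsilon)^2}{4\epsilon},
\end{equation}
at the external extrema.

\subsection{Effective transport barriers}

A \emph{window} is an interval $J=(s,t)$ of height $t-s>1$. We use the same letter for the strip of the cylinder over it. Let $A=\{u\le s\}$ and $B=\{u\ge t\}$. The sets $A_0=A\setminus F^{-1}(A)$ and $B_0=B\setminus F^{-1}(B)$ enter $J$ at the next iteration, and each has area $1/\pi$.

The \emph{transmitted flux} $\Phi(J)$ is the area of the points of $A_0$ whose first exit from $J$ is into $B$. The exit may take any number of iterations. We say that $J$ contains a \emph{total barrier} if $\Phi(J)=0$, as happens when it contains a rotational invariant circle. Transport is \emph{global} if no window contains a total barrier.

The effective barrier at $u_j$ is measured in the window $W_j=(u_j-R,u_j+R)$. Here $R$ is any fixed number satisfying
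\begin{equation}\label{eq_R}
R\ge3+4/(p\kappa)
\end{equation}
for the values of $\kappa$ considered, and $\lambda$ is large enough for the $W_j$ to be disjoint. A barrier \emph{dominates} when its flux is much smaller than that of the others. For the BNM, $\Phi_c$ and $\Phi_e$ denote the fluxes through the central and upper external windows. The flux $\Phi_{\rm tot}=\Phi(-2\lambda,2\lambda)$ includes all three barriers.

\section{Transport analysis framework}
\label{sec_frame}

This section relates the flux to the quantifiers of Ref.~\cite{source}, locates the total barriers, and computes the flux of a strongly sheared region.

\subsection{Transmissivity and escape time}

The following properties use standard counting of exit sets \cite{meiss2015,meiss1997}. Part (ii) is a discrete-time form of Wigner's variational principle \cite{wigner}.

\begin{proposition}\label{pr_flux}
(i) The upward and downward transmitted fluxes are equal.

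(ii) $\Phi(J)$ is the minimum area of $E\setminus F^{-1}(E)$ over measurable sets $E$ that contain $A$ and miss $B$. In particular, $\Phi(J')\le\Phi(J)$ if $J\subset J'$.

(iii) The points of $A$ that reach $B$ within $N$ iterations have area at most $N\Phi(J)$. Moreover, $\Phi(J)=0$ if and only if no orbit goes from $u<s$ to $u>t$.

(iv) $\Phi(J)$ is continuous under uniform convergence of $\Omega$ on $J$, modulo integers.
\end{proposition}

\begin{proof}
A point of $J$ has at most one last visit to $A\cup B$. Hence the successive images of $A_0\cup B_0$, taken before their exit, are disjoint subsets of $J$. Since $J$ has finite area, almost every entering point exits. The exit map is injective and preserves area. It sends $A_0\cup B_0$ into $F(J)\setminus J$, which also has area $2/\pi$, so it is onto up to a null set. Counting the arrivals in $A$ gives $1/\pi=(1/\pi-\Phi_{\rm up})+\Phi_{\rm down}$, which is (i).

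Every transmitted orbit leaves $E$, and the point just before its first departure defines an injective area-preserving map into $E\setminus F^{-1}(E)$. Equality holds when $E$ consists of $A$ and the points of $J$ whose last visit to $A\cup B$ was in $A$. This proves (ii).

If a point of $A$ reaches $B$ within $N$ steps, one of its iterates of order $0,\dots,N-1$ is a transmitted point of $A_0$. This gives the bound in (iii). If one orbit goes from $u<s$ to $u>t$, an open set of orbits does, so $\Phi>0$. The converse holds because almost no orbit touches the circles $u=s$ and $u=t$. For the same reason, the exit side of almost every point of $A_0$ is unchanged by a small enough change of $\Omega$. Dominated convergence gives (iv).
\end{proof}

The transmissivity $T_N(u)$ of Ref.~\cite{source} is the fraction of the circle at height $u$ that reaches $B$ within $N$ iterations. By (iii),
\begin{equation}
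\int_{s-1}^{s}T_N(u)\,du\le N\Phi(J).
\end{equation}
For even $\Omega$, the symmetry $(x,u)\mapsto(x+1/2,-u)$ and (i) show that mirror windows have the same flux. For $s>0$, the fraction of the strip $|u|\le s$ that escapes to $|u|\ge t$ within $N$ iterations is therefore at most
\begin{equation}\label{eq_escape}
N\,\Phi(s,t)/s .
\end{equation}

Two observations of Ref.~\cite{source} can now be made precise. By (iv), the sudden changes of transport with $a$ are not jumps of the flux. By (i), the unequal lobes of an external barrier do not produce unequal upward and downward fluxes.

\subsection{Location of total barriers}

We next show that the windows $W_j$ detect every total barrier, including meandering and nonsmooth ones. For the SNM, a criterion of this kind was obtained by other means in Ref.~\cite{capinski}. Our proof uses the reversibility of the map \cite{dgm}.

\begin{proposition}\label{pr_loc}
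Suppose that the $W_j$ are disjoint and that $|\Omega'|\ge4$ wherever $\min_j|u-u_j|\ge R-3$. If $\Phi(s,t)=0$, then for some $j$ we have $\Phi(W_j)=0$, and $[s,t]$ contains a point at distance less than $R-2$ from $u_j$. Thus transport is global if and only if $\Phi(W_j)>0$ for all $j$.
\end{proposition}

\begin{proof}
Let $U=\bigcup_{n\in\mathbb Z}F^n\{u<s\}$ and $M=\sup_Uu$. The set $U$ is open and invariant. It is connected, since each term is connected and contains all sufficiently low points. Proposition~\ref{pr_flux}(i,iii) gives $s\le M\le t$.

Write $F=\sigma_2\sigma_1$, with the involutions
\[
\sigma_1(x,u)=(-x,u-\sin2\pi x),\quad \sigma_2(x,u)=(\Omega(u)-x,u).
\]
The map $\sigma_2$ preserves heights and conjugates $F$ to $F^{-1}$, so it preserves $U$. Hence $\sigma_1=\sigma_2F$ also preserves $U$.

Take any $t_1<t_2<M$ with $|\Omega(t_2)-\Omega(t_1)|\ge2$. There is a path in $U\cap\{t_1\le u\le t_2\}$ joining the two boundary circles. If its lifted $x$ displacement is $X$, that of its image under $\sigma_2$ is $\Omega(t_2)-\Omega(t_1)-X$. One of the two paths, say $\alpha$, thus has displacement at least $1$ in absolute value. It meets the line $x=3/4$, where the kick raises $u$ by one, so
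\begin{equation}\label{eq_top}
M\ge t_1+1 .
\end{equation}

The path $\alpha$ also contains a subpath of displacement $\pm1/2$ joining the lines $x=0$ and $x=1/2$. These lines are fixed pointwise by $\sigma_1$. The subpath and its image under $\sigma_1$ form a loop in $U\cap\{u\ge t_1-1\}$ that winds once around the cylinder. The component of the complement of $U$ containing $\{u>M\}$ is invariant, and it lies above this loop. Consequently,
\begin{equation}\label{eq_nocross}
\text{no orbit goes from } u<t_1-1 \text{ to } u>M .
\end{equation}

If $M$ were at distance at least $R-2$ from all extrema, the choice $t_1=M-3/4$, $t_2=M-1/4$ would contradict Eq.~\eqref{eq_top}. So $|M-u_j|<R-2$ for some $j$. Now take $t_1=u_j-R+1$ and $t_2=t_1+1/2$. Then Eq.~\eqref{eq_nocross} gives $\Phi(W_j)=0$.
\end{proof}

By Eqs.~\eqref{eq_twist} and \eqref{eq_R}, the proposition applies to the profile \eqref{eq_profile}. It also applies to the SNM with curvature $K_j$, because $2K_j\ge p\kappa$.

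\subsection{Ohm's law for the chaotic sea}

Independent random phases would give the quasilinear diffusion coefficient $1/4$ \cite{chirikov}, and hence a flux $1/(4H)$ through a window of height $H$. A law of this type is known for the Lorentz gas, which is hyperbolic \cite{dn}. For the standard map at large parameter, a diffusion limit has been proved over a limited number of iterations \cite{bdz}. The next result has no time limit and allows islands and shearless curves inside the window.

\begin{theorem}\label{th_ohm}
Let $\Omega$ be a polynomial of degree at most $d$, let $J$ be a window of height $H\ge2$, and let $L\ge2$. Let $m$ be the length of $\{u\in J:|\Omega'(u)|<2L\}$. Then
\begin{equation}\label{eq_ohm}
\Big|\Phi(J)-\frac1{4H}\Big|\le C_d\Big(\frac1{H^2}+\Delta\Big),
\end{equation}
where $\Delta=L^{-1/2}+m+H(\ln L)/L$ and $C_d$ depends only on $d$.
\end{theorem}

As in the method of standard pairs \cite{desimoi,bdz}, we discard orbits near the folds of the map. We do so with continuous weights, controlled by an estimate of Lasota--Yorke type \cite{ly}. Area preservation then bounds the errors summed over all times.

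\begin{proof}
Shift $u$ so that $J=(0,H)$. Write $z=(x,u)$, $u'=u-\sin2\pi x$ and $c=2\pi\cos2\pi x$.

\emph{Step 1: weights.} Let $f$ be the odd continuous function with $f(\tau)=0$ on $[0,L]$, $f(\tau)=1/\tau$ for $\tau\ge2L$, and linear in between. Let $\zeta(u)$ vanish outside $J$, equal $1$ on $[1/L,H-1/L]$, and be linear in between. Put $\gamma=\zeta f(\Omega')$. Then
\[
|\gamma|\le\frac1{2L},\qquad 0\le\gamma\Omega'\le1,\qquad \int|\gamma'|\,du=O(1/L),
\]
the last bound because $\Omega'$ has at most $d$ intervals of monotonicity. Also $\gamma\Omega'=1$ on $J$ outside a set of length at most $m+2/L$. Define
\[
h(c)=\frac1c\Big(1-\frac6{L|c|}\Big)_+,\qquad q(z)=-\gamma(u')\,h(c).
\]
We have $|h|\le L/24$, so $|q|\le1/48$.

Start orbits on the circles $-1<u_0\le0$, and let $\int dz_0$ denote integration over these initial conditions. With $\partial=\partial/\partial x_0$, set
\[
\xi_n=\partial x_n,\quad \eta_n=\partial u_n,\quad Q_n=\prod_{k<n}q(z_k),\quad w_n=Q_n\xi_n .
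\]
We claim that $0\le w_{n+1}\le w_n\le1$, and that the slope $r_n=\eta_n/\xi_n$ obeys $|r_n|\le2/L$ whenever $Q_n\ne0$. Initially $w_0=1$ and $r_0=0$. If $Q_{n+1}\ne0$, then $\tau=\Omega'(u_{n+1})$ satisfies $|\tau|>L$, and $e=1/(L|c_n|)<1/6$. The tangent map is $\eta_{n+1}=\eta_n-c_n\xi_n$, $\xi_{n+1}=\xi_n+\tau\eta_{n+1}$. It gives
\begin{align*}
|r_{n+1}|&=\Big|\tau+\frac1{r_n-c_n}\Big|^{-1}\le\frac4{3L},\\
\frac{w_{n+1}}{w_n}&=\gamma(u_{n+1})\,\tau\,(1-6e)\Big(1-\frac{r_n+1/\tau}{c_n}\Big).
\end{align*}
The last factor lies between $1-3e$ and $1+3e$, which proves the claim. It also shows that $w_n-w_{n+1}\le w_n\ell(z_n)$, where
\[
\ell(z)=1-\gamma(u')\Omega'(u')+\min\{1,9/(L|c|)\}.
\]
This inequality remains true when $q(z_n)=0$, since then $\ell\ge1$.

If $w_n>0$, then $z_1,\dots,z_n\in J$, so the last visit of $z_n$ to $A$ occurred exactly $n$ steps earlier. The sets $\{z_n:w_n>0\}$ are therefore disjoint. By area preservation, every function $E\ge0$ satisfies
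\begin{equation}\label{eq_count}
\sum_{n\ge0}\int w_nE(z_n)\,dz_0\le\int E\,dx\,du .
\end{equation}
The terms with $n\ge1$ define a density $\rho$ on $J$, with $0\le\rho\le1$, through $\int\rho E=\sum_{n\ge1}\int w_nE(z_n)\,dz_0$.

The change of variables $(x,u)\mapsto(x,u')$ preserves area. Hence the total weight lost on steps that land in $J$ is
\begin{equation}\label{eq_loss}
\Lambda\le\int_{F^{-1}(J)}\ell=O\Big(m+\frac{H\ln L}{L}\Big)=O(\Delta).
\end{equation}

\emph{Step 2: the phases are nearly uniform.} Let $V_n=\int|\partial Q_n|\,dz_0$, so that $V_0=0$. Where $Q_n\neq0$ we have $|r_n-c_n||h(c_n)|\le4/3$. The chain rule gives $|Q_n\,\partial[q(z_n)]|\le w_nE(z_n)$ with
\[
E=\tfrac43|\gamma'(u')|+|\gamma(u')|\,\Big|\frac{d}{dx}h(c)\Big| .
\]
The function $x\mapsto h(c)$ has a bounded number of monotone pieces, so its variation is $O(L)$ and $\int E=O(H)$. Moreover,
\[
V_{n+1}\le\tfrac1{48}V_n+\int w_nE(z_n)\,dz_0 .
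\]
Summing and using Eq.~\eqref{eq_count} yields $\sum_nV_n=O(H)$.

To gain a small factor, we modify only the last step. Let $\chi=\min\{1,L^{1/2}|c|\}$ and $\widehat Q_{n+1}=Q_{n+1}\chi(c_n)$. Then $|q\chi|\le L^{-1/2}$, and $h\chi$ has variation $O(L^{1/2})$ in $x$. The same calculation gives
\[
\sum_{n\ge1}\int|\partial\widehat Q_n|\,dz_0=O(HL^{-1/2}).
\]
By Eq.~\eqref{eq_count}, replacing every $w_n$, $n\ge1$, by $\widehat Q_n\xi_n$ removes a total weight of at most $\int_{F^{-1}(J)}(1-\chi)=O(HL^{-1/2})$.

Let $\psi(x)$ be $\sin2\pi x$ or $\cos4\pi x$, let $\Psi$ be a periodic primitive of $\psi$, and let $g(u)$ be smooth. Since $\xi_n\psi(x_n)=\partial[\Psi(x_n)]$, integration by parts on each initial circle gives
\begin{multline*}
\int\widehat Q_n\xi_n\,g(u_n)\psi(x_n)\,dz_0\\
=-\int\Psi(x_n)\big[g(u_n)\,\partial\widehat Q_n+g'(u_n)\widehat Q_n\eta_n\big]dz_0 .
\end{multline*}
Using $|\widehat Q_n\eta_n|\le2w_n/L$ and summing over $n$, we obtain
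\begin{equation}\label{eq_equi}
\int\rho\,g\,\psi=O\Big(HL^{-1/2}\sup_J|g|+HL^{-1}\sup_J|g'|\Big).
\end{equation}

\emph{Step 3: balance.} For $z_0\in A_0$, deposit the weight $w_n-w_{n+1}$ at $z_{n+1}$ for each $n\ge0$. Call the resulting measure $\nu$. Almost every orbit exits, so $\nu$ has mass $1/\pi$, and $\nu(J)=\Lambda$. A transmitted orbit deposits its unit weight in $J\cup B$, and no other orbit deposits any in $B$. Hence $\nu(B)\le\Phi\le\nu(B)+\Lambda$. For any smooth function $G(u)$, summation by parts in $n$ gives
\begin{equation}\label{eq_bal}
\int\rho\,(G\circ F-G)=\int G\,d\nu-\int_{F(A_0)}G .
\end{equation}

Take $G=u^2$, for which
\[
G\circ F-G=\tfrac12-2u\sin2\pi x-\tfrac12\cos4\pi x .
\]
Exits occur within distance $1$ of $J$, and $G\le1$ on $F(A_0)$. Equations \eqref{eq_loss}--\eqref{eq_bal} give
\begin{equation}\label{eq_half}
H^2\Phi=\tfrac12\int\rho+O(1+H\Phi+H^2\Delta).
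\end{equation}
Starting instead on the circles $H\le u_0<H+1$ produces $\tilde\rho$, $\tilde\nu$ and $\tilde\Lambda$. By Proposition~\ref{pr_flux}(i), the choice $G=(H-u)^2$ gives Eq.~\eqref{eq_half} for $\tilde\rho$, with the same $\Phi$.

The densities $\rho$ and $\tilde\rho$ are carried by disjoint sets, so $D=1-\rho-\tilde\rho\ge0$ on $J$. To estimate $D$, take $G=u(H-u)$. Area preservation gives
\[
\int_J(G\circ F-G)=\int_{F(J)\setminus J}G-\int_{J\setminus F(J)}G ,
\]
and $J\setminus F(J)=F(A_0\cup B_0)$. Subtracting Eq.~\eqref{eq_bal} for both densities leaves
\[
\int_JD\,(G\circ F-G)=\int_{F(J)\setminus J}G-\int G\,d(\nu+\tilde\nu).
\]
The two measures on the right have equal mass. Outside $J$, the second is bounded by the first, because the exit map is injective. The right side is thus $O(H^2(\Lambda+\tilde\Lambda))$. By Eq.~\eqref{eq_equi}, the left side is $-\tfrac12\int D+O(H^2L^{-1/2})$. Therefore
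\[
\int(\rho+\tilde\rho)=H+O(H^2\Delta).
\]

Adding the two versions of Eq.~\eqref{eq_half} now gives
\[
\Phi=\frac1{4H}+O\Big(\frac1{H^2}+\frac\Phi H+\Delta\Big).
\]
Since $\Phi\le1/\pi$, this first shows that $\Phi=O(1/H+\Delta)$. Substituting this bound on the right proves Eq.~\eqref{eq_ohm}.
\end{proof}

\section{Scenarios of dominant transport barriers}
\label{sec_scen}

Let $\varphi(\theta,K)$ be the flux of the SNM through $(-R,R)$. Let $Z$ be the set of $(\theta,K)$ for which the SNM has a total barrier. By Proposition~\ref{pr_loc}, $Z$ coincides with $\{\varphi=0\}$ in the range $R\ge3+2/K$. Since $\varphi$ is continuous and $R$ can be taken arbitrarily large, $Z$ is closed in $K>0$.

Moser's theorem states that an analytic exact area-preserving map close enough to an integrable twist map has rotational invariant circles \cite{moser}. Applied to the SNM in $1/2<y<1$ with small $b$, it shows that $Z$ is nonempty. On the other hand, $Ku^2$ varies by at least $K/4$ on every unit interval. If $K>8$, we can therefore choose $t_1,t_2\in(M-1,M)$ that contradict Eq.~\eqref{eq_top}. It follows that
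\begin{equation}
K^+=\max\{K:(\theta,K)\in Z\text{ for some }\theta\}
\end{equation}
exists and lies in $(0,8]$.

At bounded distance from an extremum,
\[
\Omega(u_j+w)=\Omega(u_j)+\tfrac12\kappa P''(v_j)w^2+O(1/\lambda).
\]
The substitution $x\mapsto1/2-x$ changes the sign of $\Omega$ and preserves all fluxes. Proposition~\ref{pr_flux}(iv) and compactness then give
\begin{equation}\label{eq_dec}
\Phi(W_j)-\varphi(\theta_j,K_j)\to0\qquad(\lambda\to\infty),
\end{equation}
uniformly in $\theta$ and in $\kappa$ on compact ranges. Each barrier thus behaves as an SNM. The next lemma shows that no further barrier hides between them.

\begin{lemma}\label{le_bottle}
Consider a sequence of maps \eqref{eq_profile} with $\lambda\to\infty$ and $\kappa$ in a compact range. Let $J_k$ be windows of height $2R$ with $\Phi(J_k)\to0$. Then, along a subsequence, $J_k$ meets $W_j$ for a fixed $j$, and $(\theta_j,K_j)$ converges to a point of $Z$.
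\end{lemma}

\begin{proof}
Suppose that the distance from $J_k$ to the extrema tends to infinity along a subsequence. Enlarge $J_k$ to a fixed height $H\ge\max\{2R,8C_d\}$. By Eq.~\eqref{eq_twist}, Theorem~\ref{th_ohm} applies with $m=0$ and $L\to\infty$. With Proposition~\ref{pr_flux}(ii), it gives $\liminf\Phi(J_k)\ge1/(8H)$, a contradiction.

We may thus assume that $J_k-u_j$ and $(\theta_j,K_j)$ converge for a fixed $j$. By continuity, the limiting SNM has zero flux through the limiting window. By Proposition~\ref{pr_loc}, the closure of this window meets $(-R+2,R-2)$. Hence $J_k$ meets $W_j$ for large $k$.
\end{proof}

\subsection{Centrally dominant}

Flatter profiles have been observed numerically to carry more robust shearless curves \cite{fonseca}. When several extrema compete, flatness selects a dominant barrier.

\begin{theorem}\label{th_flat}
Suppose that $|P''(v_j)|$ is smallest at a single extremum, or that $P$ is even and it is smallest at a single mirror pair. Let $W_*$ denote the window of that extremum, or either window of the pair. There is $c_0>0$ with the following property. For every $\delta>0$ and every sufficiently large $\lambda$, there is a nonempty open set of $(\theta,\kappa)$ on which

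(i) transport is global;

(ii) $0<\Phi(W_*)<\delta$;

(iii) $\Phi(J)\ge c_0$ for every window $J$ of height $2R$ that misses the flattest window or pair of windows.

For the BNM, $W_*$ is the central window. For every sufficiently small $\epsilon$, these conclusions hold on an open set of $(a,b)$ with $0<a<1$. There,
\[
0<\Phi_{\rm tot}\le\Phi_c<\delta,\qquad \Phi_e\ge c_0 .
\]
\end{theorem}

\begin{proof}
Restrict $\kappa$ so that the smallest curvature $K_*$ lies in $[K^+,K^++1]$. The curvatures of all other extrema then exceed $K^+$ by a fixed margin, so none of their limits lies in $Z$. By Lemma~\ref{le_bottle}, (iii) holds with some $c_0>0$ for all $\theta$, all these $\kappa$ and all large $\lambda$.

Choose $(\theta^+,K^+)\in Z$. The function $\varphi$ is continuous, vanishes at this point, and is positive for $K>K^+$. So there is a nearby point $(\bar\theta,\bar K)$ with $K^+<\bar K<K^++1$ and $0<\varphi(\bar\theta,\bar K)<\delta$. Choose $\theta$ and $\kappa$ so that the flattest extremum has this phase and curvature. Equation~\eqref{eq_dec} gives (ii) for large $\lambda$, and (ii) persists under small changes of the parameters. All $\Phi(W_j)$ are positive, so Proposition~\ref{pr_loc} gives (i).

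In the BNM the curvatures are $K$ and $2K$, so the central extremum is the flattest. We may take $\bar\theta\neq0$ and set $a=\bar\theta$, $K=\bar K$. Then $\lambda\to\infty$ as $\epsilon\to0$.
\end{proof}

The constant $c_0$ does not depend on $\delta$, so $\Phi_e/\Phi_c$ can be made arbitrarily large. The theorem compares windows of equal height. The cumulative effect of the seas is the subject of Section~\ref{sec_bulk}.

\subsection{Externally dominant}

External dominance also follows from Theorem~\ref{th_flat} whenever the external extrema are the flattest. An example with exactly three shearless curves is
\[
P'(v)=v(v^2-1)\big[(v^2-1)^2+\tfrac12\big],
\]
for which $|P''(0)|=3/2$ and $P''(\pm1)=1$. By Eq.~\eqref{eq_escape}, at most a fraction $N\delta/(\lambda-R)$ of the region between the external windows escapes through them in $N$ iterations. Meanwhile, the central barrier transmits an area of at least $c_0$ per iteration.

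In the BNM the external extrema are twice as curved as the central one, so they can dominate only with a favorable phase.

\begin{theorem}\label{th_ext}
Fix $0<a<1$ and $K>0$ in the BNM. Suppose that $(a,K)\notin Z$, and that $(\theta,2K)$ lies in $Z$ for some phases $\theta$ but not for all. Then there is $c_0>0$ such that, for every $\delta>0$,
\[
0<\Phi_{\rm tot}\le\Phi_e<\delta,\qquad\Phi_c\ge c_0
\]
on infinitely many intervals of $\epsilon$ accumulating at zero.

Conversely, suppose that $\Phi_e\to0$ and $\Phi_c$ stays bounded away from zero along a sequence $\epsilon\to0$. Then $(a,K)\notin Z$, and $(\theta,2K)\in Z$ for some $\theta$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq_dec}, $\Phi_c\to\varphi(a,K)$ and $\Phi_e-\varphi(\theta_e,2K)\to0$. The converse follows by taking a subsequence along which $\theta_e$ converges modulo $1$.

Under the hypothesis, $\varphi(a,K)>0$, and the continuous function $\varphi(\cdot,2K)$ takes both zero and positive values. Choose $\bar\theta$ with $0<\varphi(\bar\theta,2K)<\delta$. By Eq.~\eqref{eq_thetae}, $\theta_e$ equals $\bar\theta$ modulo $1$ along a sequence $\epsilon\to0$. Near all but finitely many of these values, $0<\Phi_e<\delta$ and $\Phi_c\ge\varphi(a,K)/2$. Proposition~\ref{pr_loc} gives $\Phi_{\rm tot}>0$.
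\end{proof}

The hypothesis concerns only the SNM. Roughly, it asks that the breakup threshold in $K$ vary with the phase by more than a factor of two. We have not proved this, but the numerical literature supports it. The golden-mean shearless curve survives up to $(a,b)\approx(0.686,0.742)$, that is, $K\approx0.38$ \cite{dgm}. In contrast, the central barrier in the externally dominant example of Ref.~\cite{source} is already ineffective at $K\approx0.12$.

\subsection{Bulk dominant}
\label{sec_bulk}

The two scenarios above do not exhaust the possibilities. Transport can also be limited by the chaotic seas as a whole.

\begin{theorem}\label{th_bulk}
(i) For fixed $0<a<1$ and $K>0$, there is a constant $C$ such that the BNM satisfies
\begin{equation}\label{eq_bulk}
\Phi_{\rm tot}\le C\,\epsilon^{1/4}|\ln\epsilon|^{1/2}
\end{equation}
for all small $\epsilon$.

(ii) If moreover $K>K^+$, which holds whenever $K>8$, then transport is global for all small $\epsilon$. Every window of height $2R$ has flux at least $c_0>0$, with $c_0$ independent of $\epsilon$. In particular, $\Phi_{\rm tot}/\min\{\Phi_c,\Phi_e\}\to0$.

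(iii) If $\lambda\to\infty$ and $K\to\infty$ with $\lambda^3(\ln K)^2/K\to0$, then
\begin{equation}\label{eq_sharp}
\Phi_{\rm tot}=\frac{1+o(1)}{16\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
On $(\lambda/4,\lambda/2)$, Eq.~\eqref{eq_twist} gives $|\Omega'|\ge2L$ with $L=3K\lambda/16$. For large $\lambda$, this interval contains a window of height $H=(L/\ln L)^{1/2}$. Theorem~\ref{th_ohm}, with $m=0$, bounds its flux by a constant times $(\ln L/L)^{1/2}$. Proposition~\ref{pr_flux}(ii) transfers the bound to $\Phi_{\rm tot}$. Since $L$ is of order $\epsilon^{-1/2}$, this proves (i).

In (ii), all curvatures exceed $K^+$, so Lemma~\ref{le_bottle} gives the lower bound. Proposition~\ref{pr_loc} gives global transport.

For (iii), take $H=4\lambda$ and $L=(K\lambda)^{1/2}$. Equation~\eqref{eq_twist} gives $m\le8L/K$, so
\[
\lambda\Delta=O\Big[(\lambda^3/K)^{1/4}+(\lambda^3/K)^{1/2}\ln K\Big]\to0 .
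\]
Theorem~\ref{th_ohm} now yields Eq.~\eqref{eq_sharp}.
\end{proof}

The regime of part (iii) is reached, for example, with $a$ fixed, $\epsilon=b^{-3}$ and $b\to\infty$. In the original variables, the area transmitted across $|y|<2y_*$ per iteration is then asymptotic to $b^2/(16y_*)$.

This scenario also traps orbits. Applying Eq.~\eqref{eq_escape} to the window used in part (i) shows that half of the strip $|u|\le\lambda/4$ cannot reach $|u|\ge\lambda/2$ in fewer than a constant times $\epsilon^{-3/4}|\ln\epsilon|^{-1/2}$ iterations. Ballistic motion would need only of order $\epsilon^{-1/2}$. A long escape time, combined with a transparent central barrier, is therefore not by itself evidence of external dominance.

\section{Conclusion}
\label{sec_concl}

In this paper we studied the competition between shearless barriers through the transmitted flux. When the barriers are well separated, each is described by an SNM, and these local maps account for every total barrier. The flattest extremum can dominate the others by any factor. This proves the centrally dominant scenario of the BNM, and the externally dominant scenario for profiles with flatter external extrema.

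We also found a scenario in which no barrier dominates. The resistance $1/\Phi$ of a strongly sheared window is approximately four times its height, within the range of Theorem~\ref{th_ohm}. As a result, the seas of the BNM become more restrictive than any of its broken barriers as $\epsilon\to0$ with $a$ and $K>K^+$ fixed.

Three questions remain open. First, external dominance in the BNM depends on the hypothesis of Theorem~\ref{th_ext}, which could be settled by computer-assisted proofs for the SNM alone. Second, our thresholds on $\epsilon$ are not explicit, so the theorems do not cover the value $\epsilon=0.11$ simulated in Ref.~\cite{source}. Third, the quasilinear picture suggests that the sharp exponent in Eq.~\eqref{eq_bulk} is $1/2$. We obtain the corresponding law, Eq.~\eqref{eq_sharp}, only when $K$ also grows.

\begin{thebibliography}{99}
\bibitem{mmp} R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D \textbf{13}, 55 (1984).
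\bibitem{meiss2015} J. D. Meiss, Chaos \textbf{25}, 097602 (2015).
\bibitem{dgm} D. del-Castillo-Negrete, J. M. Greene, and P. J. Morrison, Physica D \textbf{91}, 1 (1996).
\bibitem{shinohara} S. Shinohara and Y. Aizawa, Prog. Theor. Phys. \textbf{97}, 379 (1997).
\bibitem{szezech} J. D. Szezech Jr. \emph{et al.}, Chaos \textbf{19}, 043108 (2009); Phys. Rev. E \textbf{86}, 036206 (2012).
\bibitem{capinski} M. J. Capi\'nski, M. Gr\"oger, A. Passeggi, and F. A. Tal, \emph{Conditions implying annular chaos: quantitative results and computer-assisted proofs}, arXiv:2506.06608.
\bibitem{grime2023} G. C. Grime, M. Roberto, R. L. Viana, Y. Elskens, and I. L. Caldas, Chaos Solitons Fractals \textbf{169}, 113231 (2023); \textbf{172}, 113606 (2023).
\bibitem{source} G. C. Grime, R. L. Viana, Y. Elskens, and I. L. Caldas, \emph{Effective transport barriers in the biquadratic nontwist map}, arXiv:2409.00785.
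\bibitem{meiss1997} J. D. Meiss, Chaos \textbf{7}, 139 (1997).
\bibitem{wigner} E. Wigner, J. Chem. Phys. \textbf{5}, 720 (1937).
\bibitem{chirikov} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
\bibitem{dn} D. Dolgopyat and P. N\'andori, \emph{Non equilibrium density profiles in Lorentz tubes with thermostated boundaries}, arXiv:1405.2304.
\bibitem{bdz} A. Blumenthal, J. De Simoi, and K. Zhang, \emph{Diffusion limit for a slow-fast standard map}, arXiv:1806.06398.
\bibitem{desimoi} J. De Simoi, \emph{Fermi acceleration in anti-integrable limits of the standard map}, arXiv:1204.5667.
\bibitem{ly} A. Lasota and J. A. Yorke, Trans. Am. Math. Soc. \textbf{186}, 481 (1973).
\bibitem{moser} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II \textbf{1962}, 1 (1962).
\bibitem{fonseca} J. D. da Fonseca, D. del-Castillo-Negrete, and I. L. Caldas, \emph{Area-preserving maps models of gyro-averaged $\mathbf E\times\mathbf B$ chaotic transport}, arXiv:1409.3106.
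\end{thebibliography}

\end{document}
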